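\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\Mc}{\widetilde{\mathfrak{M}}_c}
\newcommand{\Ms}{\widetilde{\mathfrak{M}}_s}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\title[Primitive groups on one-dimensional sets]{A short proof of the classification of pseudofinite primitive groups on one-dimensional sets}
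\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zou classified the pseudofinite definably primitive permutation groups which act on a set of dimension $1$ and satisfy suitable chain conditions. We give a short proof of this theorem which does not use the classification of finite simple groups, and which shows that one of the hypotheses is unnecessary. The projective line is recovered from a single involution by a calculation with M\"obius transformations.
\end{abstract}

\maketitle

\section{Introduction}

Let $(G,X)$ be an infinite permutation group, regarded as a two-sorted structure. It is \textsl{pseudofinite} if it satisfies every first-order sentence true of all finite permutation groups. It is \textsl{definably primitive} if it is transitive and $X$ carries only the two trivial definable $G$-invariant equivalence relations.

Hrushovski \cite{Hr} showed that a connected stable group acting faithfully and transitively on a strongly minimal set is abelian, affine or projective. Elwes, Jaligot, Macpherson and Ryten \cite{EJMR} proved a pseudofinite analogue in finite $SU$-rank. Zou \cite{Zou} extended it to the abstract dimensions of Wagner \cite{Wa}, for which a set of dimension $0$ may be infinite. Our purpose is to give a simpler proof of Zou's theorem.

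We work in a monster model of a pseudofinite theory, and \textsl{definable} means interpretable with parameters. Groups act on the right, and $G_{\bar y}$ is the pointwise stabilizer of the tuple $\bar y$.

\begin{definition}
An \textsl{additive integer-valued dimension} is an automorphism-invariant map $\dim$ from the non-empty definable sets to $\mathbb N$ such that:
\begin{enumerate}
\item finite sets have dimension $0$, and $\dim(Y\cup Z)=\max(\dim Y,\dim Z)$;
\item if all fibres of a definable surjection $Y\to Z$ have dimension at least $r$, then $\dim Y\geq\dim Z+r$;
\item $\dim(ab/C)=\dim(a/bC)+\dim(b/C)$, where $\dim(a/C)$ is the least dimension of a $C$-definable set containing $a$.
\end{enumerate}
\end{definition}

\begin{definition}
An action of $K$ on $Y$ satisfies the \textsl{$\Ms$-condition} if for some $d\in\mathbb N$ there are no $y_0,\ldots,y_d\in Y$ with $[K_{y_0\ldots y_i}:K_{y_0\ldots y_{i+1}}]>d$ for all $i<d$. A group satisfies the \textsl{$\Mc$-condition} if its conjugation action on itself satisfies the $\Ms$-condition.

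As in \cite{Zou}, $\mathcal S$ denotes the class of pseudofinite definably primitive $(G,X)$ such that $G$ is $\Mc$ and $\dim X=1$ for a given additive integer-valued dimension.
\end{definition}

\begin{mainthm}
Let $(G,X)\in\mathcal S$.
\begin{enumerate}
\item If $\dim G=1$, then some definable abelian normal subgroup of $G$, of dimension $1$, is regular on $X$.
\item Suppose that $\dim G=2$ and that all definable sections of $G$ are $\Mc$. Then there are a definable pseudofinite field $F$, a definable $D\leq F^\times$, both of dimension $1$, and a definable $H\trianglelefteq G$ of dimension $2$, with $(H,X)\cong(F^+\rtimes D,F^+)$ definably.
\item Suppose that $\dim G\geq3$, that all definable sections of $G$ are $\Mc$, and that $(G,X)$ is $\Ms$. Then $\dim G=3$, and $X$ can be definably identified with the projective line $\PG_1(F)$ over a definable pseudofinite field $F$ of dimension $1$, in such a way that
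\[\PSL_2(F)\leq G\leq\PGaL_2(F).\]
Here $\PSL_2(F)$ is a definable subgroup of dimension $3$.
\end{enumerate}
\end{mainthm}

In \cite{Zou}, part (3) has the further hypothesis (EX), that no definable equivalence relation on $X$ has infinitely many classes of dimension $1$. We do not need it.

The proof in \cite{Zou} starts from Wagner's structure theorems in dimensions $1$ and $2$. For part (3) it analyses the socle using the classification of finite simple groups, Seitz's theorem on actions of small rank, Ryten's bi-interpretations and the Indecomposability Theorem. Karhum\"aki and Ramsey \cite{KR} recover the case of finite $SU$-rank, again from the classification. Karhum\"aki and Wagner \cite{KW} describe pseudofinite groups of dimension at most $3$ without it, provided that sets of dimension $0$ are finite. They use Bender's theorem and the determination of the simple groups of $2$-rank $2$.

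Apart from textbook algebra, our proof rests on the following three classical facts. The third is deep, but belongs to the first stage of the classification.

\begin{fact}[Schlichting; see {\cite[Theorem 4.2.4]{WaS}}]\label{schlichting}
Let $W$ be a definable subgroup of a definable group $K$. If the indices $[W:W\cap W^g]$, $g\in K$, are bounded, then $W$ is commensurable with a definable normal subgroup of $K$.
\end{fact}

\begin{fact}[Neumann \cite{Ne}]\label{neumann}
A group whose conjugacy classes have bounded finite size has finite derived subgroup.
\end{fact}

A proper subgroup $M<K$ is \textsl{strongly embedded} if it contains an involution, but $M\cap M^g$ contains none when $g\notin M$.

\begin{fact}[Feit--Thompson \cite{FT}, Brauer--Suzuki \cite{BS}, Bender \cite{Be}]\label{finite}
Let $K\neq1$ be a finite group with no non-trivial abelian normal subgroup; equivalently, no $a\neq1$ commutes with all its conjugates. Then $K$ has an involution. If $M<K$ is strongly embedded, then $M$ is the normalizer of a Sylow $2$-subgroup $Q$, and $K$ has a normal subgroup of odd index isomorphic to $\PSL_2(q)$, $\mathrm{Sz}(q)$ or $\mathrm{PSU}_3(q)$, with $q\geq4$ a power of $2$.

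We need only these standard properties of the three families (see \cite[Kapitel II]{Hu} and \cite[Chapter XI]{HB}):
\begin{itemize}
\item $Q=\{g\in M:g^4=1\}$ is transitive on the cosets of $M$ other than $M$;
\item the involutions of $M$ are conjugate in $M$, and together with $1$ they form $Z(Q)$;
\item $Q'\leq Z(Q)$, and $Z(Q)=C_Q(a,b)$ for some $a,b\in Q$.
\end{itemize}
For the last point, $Q$ is abelian in $\PSL_2(q)$. In the other two cases, the centralizers of the non-central elements of $Q$ correspond to the lines of $Q/Z(Q)$ over $\mathbb F_2$ and $\mathbb F_q$ respectively, and there are at least two lines.
\end{fact}

\begin{remark}
Several ideas are borrowed. Lemmas \ref{small} and \ref{bounded} follow arguments in \cite{Zou}. Lemma \ref{BF} is Wagner's version \cite{Wa} of the Brauer--Fowler count \cite{BF}. Lemma \ref{field} is a Zilber-type field theorem, close to those in \cite{EJMR,Wa,Zou}. Strongly embedded subgroups are used for a similar purpose in \cite{KW}. The outline of Section \ref{sec4}, in which an element exchanging two points inverts their stabilizer, comes from the strongly minimal case \cite{Hr}. The transitivity available there is replaced here by Lemma \ref{flats} and the calculation in Proposition \ref{line}.
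\end{remark}

Section \ref{sec2} contains some general lemmas. In Section \ref{sec3} we study groups with few involutions and prove parts (1) and (2). Part (3) is proved in Section \ref{sec4}.

\section{Groups with a Dimension}\label{sec2}

From now on all groups, subgroups and actions are definable. First-order facts about finite structures, such as the parts of Fact \ref{finite} that we use, apply to them by pseudofiniteness.

By additivity, axiom (2) also holds with both inequalities reversed \cite[Remark 1.4]{Wa}, so dimensions can be computed fibre by fibre. In particular $\dim D=\dim y^D+\dim D_y$. A non-empty $C$-definable set $Y$ has a \textsl{generic} point, that is, a point $a$ with $\dim(a/C)=\dim Y$.

A definable set is \textsl{broad} if it has positive dimension, and \textsl{small} otherwise. A subset of $Y$ is \textsl{wide} if it has the same dimension as $Y$. If $W\leq D$ is wide and $E\leq D$, then $W\cap E$ is wide in $E$, since $E/(W\cap E)$ embeds in $D/W$. Hence finite intersections of wide subgroups are wide, and $\dim y^W=\dim y^D$ in any action. We write $D\sim E$ if $D\cap E$ is wide in both $D$ and $E$. This is an equivalence relation.

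\begin{lemma}\label{small}
Let $K$ act with the $\Ms$-condition, let $D\leq K$, and let $S$ be the set of points with small $D$-orbit. There are $d\in\mathbb N$ and a finite tuple $\bar s$ in $S$ such that $W=D_{\bar s}$ is wide in $D$ and $S=\{y:|y^W|\leq d\}$. In particular $S$ is definable.
\end{lemma}

\begin{proof}
Take $d$ from the $\Ms$-condition. Choose $s_0,s_1,\ldots\in S$ for as long as possible with $[D_{s_0\ldots s_i}:D_{s_0\ldots s_{i+1}}]>d$. The corresponding indices in $K$ are at least as large, so the process stops, at a tuple $\bar s$. Then $W$ is wide, its orbits on $S$ have size at most $d$, and its other orbits are broad.
\end{proof}

For an $\Mc$-group $K$ and $D\leq K$, put
\[\hC_K(D)=\{k\in K: k^D\text{ is small}\},\qquad \hZ(K)=\hC_K(K).\]
Thus $k\in\hC_K(D)$ if and only if $C_D(k)$ is wide in $D$. So $\hC_K(D)$ is a subgroup, and it depends only on the $\sim$-class of $D$. It is definable by Lemma \ref{small}, and by invariance it is definable over any parameters defining $K$ and $D$.

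Call a group \textsl{reduced} if all its non-trivial conjugacy classes are broad. If $\hZ(K)$ is small, then $K/\hZ(K)$ is reduced.

\begin{lemma}\label{BF}
\textup{(a)} In a broad reduced group, the set of involutions is not wide.

\textup{(b)} If $K$ is an $\Mc$-group of dimension $1$, then $\hZ(K)$ is broad.
\end{lemma}

\begin{proof}
(a) Let the group have dimension $n$. If $i\neq j$ are involutions and $g=ij$, then $i$ inverts $g$. The elements inverting $g$ form a coset of its centralizer, which has dimension less than $n$. So the set of such pairs $(i,j)$ has dimension less than $2n$.

(b) Otherwise $L=K/\hZ(K)$ is reduced of dimension $1$. By (a) its involutions form a small set, so there are none. By Fact \ref{finite} some $a\neq1$ has $a^L\subseteq C_L(a)$. Then $1=\dim a^L+\dim C_L(a)\geq2$, which is absurd.
\end{proof}

\begin{lemma}\label{block}
Let $K$ be transitive on a set $Y$ of dimension $1$. Let $P\subseteq Y$ be broad, and suppose that $P\cap P^g$ is small whenever $P^g\neq P$. Then the translates of $P$ partition $Y$, and the setwise stabilizer of $P$ is wide in $K$.
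\end{lemma}

\begin{proof}
Let $m$ be the dimension of the set of translates. The incident pairs $(y,Q)$ form a set of dimension $m+1$. By transitivity, the translates through each point therefore form a set of dimension $m$. If there were two translates through a point, the triples $(y,Q,Q')$ with $Q\neq Q'$ and $y\in Q\cap Q'$ would form a set of dimension $2m+1$. But projecting to $(Q,Q')$ bounds this dimension by $2m$. So each point lies in exactly one translate, and $m=0$.
\end{proof}

\begin{lemma}\label{aut}
Let $F$ be a field of dimension $1$.

\textup{(a)} Every definable group $\Gamma$ of automorphisms of $F$ is small.

\textup{(b)} If $\sigma$ is a definable automorphism and $\sigma^2$ fixes a broad set pointwise, then $\sigma=1$.
\end{lemma}

\begin{proof}
(a) By the normal basis theorem for finite fields, there is $\theta\in F$ such that $\theta^\sigma+\theta^\tau$ determines the pair $\{\sigma,\tau\}$ of distinct elements of $\Gamma$. If $\Gamma$ were broad, this would give $2\dim\Gamma\leq1$.

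(b) If $F_0$ is a proper definable subfield, then $F_0\times F_0$ embeds in $F$, so $F_0$ is small. Hence $\sigma^2=1$. If $\sigma\neq1$, then $F$ has degree $2$ over the fixed field of $\sigma$, and $\dim F$ is even.
\end{proof}

\begin{lemma}\label{field}
Let $H$ act faithfully by automorphisms on an abelian group $A$ of dimension $1$. Let $T\trianglelefteq H$. Suppose that all conjugacy classes of $T$ are small, and that all non-zero $T$-orbits on $A$ are broad. Then $A\cong F^+$ for a definable field $F$, on which $H$ acts by semilinear maps $a\mapsto\lambda a^\sigma$. Moreover $\dim H=1$.
\end{lemma}

\begin{proof}
Let $R$ be the ring of those definable endomorphisms of $A$ which commute with some wide subgroup of $T$. It contains $T$ and is normalized by $H$. The kernel and the image of $r\in R$ are invariant under a wide subgroup of $T$, so each is zero or broad. Their dimensions add up to $1$. Hence a non-zero $r$ is injective, and so bijective by pseudofiniteness. Thus $R$ is a division ring.

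Fix a non-zero $a\in A$. For $b\neq0$, addition $aT\times bT\to A$ cannot be injective. So $a(s-s')=b(t'-t)\neq0$ for some $s,s',t,t'\in T$, and
\[b=a(s-s')(t'-t)^{-1}.\]
Therefore the injection $r\mapsto ar$ of $R$ into $A$ is onto, and every element of $R$ has the form $(s-s')(t'-t)^{-1}$. So $F=R$ is definable, and it is a field by Wedderburn's theorem. The action of $H$ is semilinear because $(ar)h=(ah)r^h$. By Lemma \ref{aut}(a), a wide subgroup of $H$ embeds in $F^\times$, so $\dim H=1$.
\end{proof}

\section{Permutation Groups of Dimension 1 and 2}\label{sec3}

Let $(G,X)\in\mathcal S$. The orbits of a normal subgroup form an invariant partition, so every non-trivial definable normal subgroup is transitive. If it is abelian, it is regular.

\begin{lemma}\label{bounded}
Let $E\trianglelefteq G$ and let $\bar y$ be a finite tuple in $X$. If the orbits of $W=E_{\bar y}$ on $X$ have bounded finite size, then $W$ is finite.
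\end{lemma}

\begin{proof}
Since $W\cap W^g=W_{\bar y^g}$, the indices $[W:W\cap W^g]$ are bounded. By Fact \ref{schlichting}, $W$ is commensurable with a definable normal subgroup. That subgroup has finite orbits, so it is trivial.
\end{proof}

\begin{theorem}\label{dim1}
If $\hZ(G)\neq1$, then $\dim G=1$ and $G$ has a definable abelian regular normal subgroup.
\end{theorem}

\begin{proof}
The group $N=\hZ(G)$ is transitive, hence broad. Lemma \ref{small} gives a tuple $\bar s$ in $N$ such that $W=C_G(\bar s)$ is wide and has bounded orbits on $N$. As $W^g=C_G(\bar s^g)$, the indices $[W:W\cap W^g]$ are bounded. By Fact \ref{schlichting} there is a wide $E\trianglelefteq G$ with bounded orbits on $N$.

The normal subgroup $A=E\cap N$ is broad and has bounded conjugacy classes. By Fact \ref{neumann}, $A'$ is finite, hence trivial. So $A$ is abelian and regular. For $x\in X$, the group $E_x$ acts on $X=x^A$ as it does on $A$ by conjugation. It is therefore finite by Lemma \ref{bounded}, and $\dim G=\dim E=1$.
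\end{proof}

Together with Lemma \ref{BF}(b), this proves part (1) of the Main Theorem. It also shows that $G$ is reduced when $\dim G\geq2$.

For the rest of the paper, all definable sections of $G$ are $\Mc$, and $K$ denotes such a section. We abbreviate $\hC_K(D)$ to $\widehat D$, and consider the condition
\begin{equation}\tag{C}
\widehat D\text{ is small for every }D\leq K\text{ with }\dim D\geq2.
\end{equation}

\begin{lemma}\label{hat}
Let $K$ be reduced and satisfy \textup{(C)}. Let $D\leq K$ have dimension $1$.

\textup{(a)} We have $\widehat D\sim D$.

\textup{(b)} If $N_K(D)$ is wide, then $A=\widehat D$ is an abelian normal subgroup of dimension $1$, and $C_K(A)=A$.
\end{lemma}

\begin{proof}
(a) As $\widehat D$ contains the broad group $\hZ(D)$, it suffices to show that $m=\dim\widehat D$ equals $1$. By the definition of $\widehat D$, the commuting pairs in $D\times\widehat D$ form a set of dimension $m+1$. If $m\geq2$, then by (C) every $d\in D$ outside a small set has $\dim C_{\widehat D}(d)<m$. The set of commuting pairs would then have dimension at most $m$.

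(b) Let $g\in K$. The groups $D_1=D\cap N_K(D^g)$ and $D_2=D^g\cap N_K(D)$ are broad, and $[D_1,D_2]\leq D\cap D^g$. If $D\cap D^g$ were small, we would get $D_1\leq\widehat{D_2}\sim D_2$, making $D_1\cap D_2$ broad, a contradiction. Hence $D\sim D^g$, and $A$ is normal. Since $A\sim D$, we have $\widehat A=A$. So $C_K(A)\leq A$, and every element of $A$ has a broad centralizer in $A$.

A commutator $[a,b]$ in $A$ is unchanged if we first replace $b$ by any $b'\in C_A(a)b$, and then $a$ by any element of $C_A(b')a$. So every non-empty fibre of the commutator map on $A\times A$ has dimension $2$, and its image is small. The image is invariant under conjugation by the reduced group $K$, so it is $\{1\}$.
\end{proof}

\begin{proposition}\label{few}
Let $K$ be reduced, of dimension $n\geq2$, and satisfy \textup{(C)}. Suppose that the set of involutions of $K$ has dimension at most $1$. Then $K$ has an abelian normal subgroup $A$ of dimension $1$ with $C_K(A)=A$.
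\end{proposition}

\begin{proof}
By Lemma \ref{hat}, it is enough to find a subgroup of dimension $1$ with wide normalizer. If some $a\neq1$ commutes with its conjugates, take the centre of $C_K(a^K)$. It is normal and broad, and has dimension $1$ by (C). So we may assume that Fact \ref{finite} applies. In particular there are involutions. Each has a conjugacy class of dimension $1$ and a centralizer of dimension $n-1$.

\emph{Case 1: some involution $i$ commutes with a broad subset of a class $J$ of involutions.} The tuples $(i',j_1,\ldots,j_n)$ with $i'\in i^K$ and $j_l\in J\cap C_K(i')$ form a set of dimension $n+1$. For a generic such tuple, $\bar j$ is generic in $J^n$ and $\dim(i'/\bar j)=1$, so $C_K(\bar j)$ is broad. Thus the dimension cannot drop at all $n$ steps of
\[K\geq C_K(j_1)\geq\cdots\geq C_K(j_1,\ldots,j_n).\]
So for some $l<n$, the group $D=C_K(j_1,\ldots,j_l)$ is broad and $j_{l+1}\in\widehat D$. As $j_{l+1}$ is generic over $j_1,\ldots,j_l$, the set $P=J\cap\widehat D$ is broad, and $\dim D=1$ by (C).

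If $\widehat D\cap\widehat D^g$ is broad, then $D\sim D^g$ by Lemma \ref{hat}(a), so $\widehat D=\widehat D^g$. Hence Lemma \ref{block} applies to $P\subseteq J$. The stabilizer of $P$ is wide and normalizes $\widehat D$, as required.

\emph{Case 2: otherwise.} Fix an involution $i$, and put $S=\widehat{C_K(i)}$ and $M=N_K(S)$. Note that $i\in S$. For any involution $j\in S$ we have $C_K(j)\sim C_K(i)$, as both groups have dimension $n-1$. So $S=\widehat{C_K(j)}$.

Every involution $k\in M$ lies in $S$. Indeed, a finite group of even order has an odd number of involutions, so by pseudofiniteness $k$ commutes with some involution $j\in S$. The set $k^{C_K(j)}\subseteq k^K\cap C_K(j)$ is small, so $k\in\widehat{C_K(j)}=S$. Consequently, if $M\cap M^g$ contains an involution $k$, then $S=\widehat{C_K(k)}=S^g$ and $g\in M$.

If $M=K$, then $S$ is normal and broad. By (C) and Lemma \ref{hat}(a) it has dimension $1$, and we are done. Otherwise $M$ is strongly embedded. Take $Q,a,b$ as in Fact \ref{finite}. The set $Z(Q)\setminus\{1\}=i^M$ lies in $i^K\cap C_K(i)$, so it is small. The map $g\mapsto([g,a],[g,b])$ embeds $Q/Z(Q)$ in $Z(Q)\times Z(Q)$, so $Q$ is small. Hence the coset space of $M$ is small, and so is $i^K$. This is impossible, as $K$ is reduced.
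\end{proof}

Call $K$ \textsl{affine} over a field $F$ of dimension $1$ if it acts faithfully on $F$ by maps $a\mapsto\lambda a^\sigma+b$ and induces all translations. The elements with $\sigma=1$ form a normal subgroup $K^{\lin}$, which is wide by Lemma \ref{aut}(a). On it, $\lambda$ is a homomorphism to $F^\times$.

\begin{theorem}\label{dim2}
Let $K$ be reduced.

\textup{(a)} If $\dim K=2$, then $K$ is affine.

\textup{(b)} If $\dim K=3$ and $K$ satisfies \textup{(C)}, then its involutions form a set of dimension at least $2$.
\end{theorem}

\begin{proof}
In a reduced group of dimension $2$, the hypotheses of Proposition \ref{few} hold automatically: $\widehat D=\hZ(K)=1$ for wide $D$, and Lemma \ref{BF}(a) bounds the involutions. They also hold in a counterexample to (b). In either case take $A$ from the proposition, and let $H=K/A$.

There is a broad $T\trianglelefteq H$ all of whose own conjugacy classes are small. If $\hZ(H)$ is broad, take $T=\hZ(H)$. Otherwise, by Lemma \ref{BF}(b), $H/\hZ(H)$ is reduced of dimension $2$. By Proposition \ref{few} it has a normal subgroup of dimension $1$. Let $T_1$ be the preimage of this subgroup in $H$, and take $T=\hZ(T_1)$.

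The preimage of $T$ in $K$ has dimension at least $2$. By (C), the elements of $A$ with small $T$-orbit form a small normal subgroup of $K$, which must be trivial. Lemma \ref{field} now gives $A\cong F^+$, with $H$ semilinear of dimension $1$. So $\dim K=2$, which proves (b).

For (a) it remains to split $K$ over $A$. Let $N\trianglelefteq K$ consist of the elements acting linearly on $A$, so that $N/A$ is abelian and non-trivial. For $t\in N\setminus A$ we have $C_A(t)=1$ and $t^A=tA=t^N$. Hence $C_N(t)$ is a complement to $A$ in $N$. Fix one such complement $L$. Every element of $N\setminus A$ is $A$-conjugate to an element of the abelian group $L$, so all these complements are $A$-conjugate to $L$. Therefore $K=AN_K(L)$. Finally, an element of $A$ normalizing $L$ centralizes $L$, so it is trivial. Thus $K=A\rtimes N_K(L)$ is affine.
\end{proof}

\begin{proof}[Proof of part \textup{(2)} of the Main Theorem]
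By Theorems \ref{dim1} and \ref{dim2}, $G$ is affine over some $F$. The translation subgroup $A\cong F^+$ is regular on $X$. Identify $X$ with $F$ by $a\mapsto x^a$. Then $G_x$ acts by conjugation, hence semilinearly. Take $H=G^{\lin}$ and $D=H_x$.
\end{proof}

\section{Permutation Groups of Dimension $\geq3$}\label{sec4}

Assume now that $n=\dim G\geq3$ and that $(G,X)$ is $\Ms$. For a finite tuple $\bar y$ in $X$, define its \textsl{rank} to be $n-\dim G_{\bar y}$. Let $\cl(\bar y)$ be the set of points with small $G_{\bar y}$-orbit. Adjoining a point leaves the rank unchanged if the point is in $\cl(\bar y)$, and raises it by $1$ otherwise. Since intersections of wide subgroups are wide, $\cl$ is a pregeometry with this rank function. Its \textsl{flats} $\cl(\bar y)$ are definable by Lemma \ref{small}.

\begin{lemma}\label{flats}
Every flat of rank less than $n$ is small, and $\cl(x)=\{x\}$ for all $x\in X$.
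\end{lemma}

\begin{proof}
Suppose the first statement fails, and let $P=\cl(\bar y)$ be a broad flat of least rank. Any other translate meets $P$ in a flat of lower rank, which is small. By Lemma \ref{block} and primitivity, $P=X$. By Lemma \ref{small}, the broad group $G_{\bar y}$ has a wide subgroup $G_{\bar y\bar s}$ with bounded orbits on $X$. This contradicts Lemma \ref{bounded}.

The flats of rank $1$ are thus small. They form a definable invariant partition of $X$, so they are singletons.
\end{proof}

Consider the following condition on an action of $K$ on a set of dimension $1$:
\begin{equation}\tag{O}
\parbox{0.8\textwidth}{for every broad $D\leq K$, the points with small $D$-orbit all lie in one small set.}
\end{equation}
It holds for $(G,X)$. Indeed, let $\bar y$ be a tuple of such points of largest rank. Then they all lie in $\cl(\bar y)$, and this flat is small because $G_{\bar y}\geq D_{\bar y}$ is broad.

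\begin{lemma}\label{coord}
Let $K$ act on a set $\Omega$ of dimension $1$, and assume \textup{(O)}. Then $K$ satisfies \textup{(C)}. If $B\leq K$ has dimension $2$, then $\hZ(B)$ is small and $B/\hZ(B)$ is affine over some field $F$. If moreover $p\in\Omega$ has a broad $B$-orbit, then $B_p$ fixes a unique point $\pi(p)$ of $F$, and only a small subgroup of $B_p$ acts by translations.
\end{lemma}

\begin{proof}
Suppose that $\dim D\geq2$ and that $\widehat D$ is broad. By (O), some orbit $y^{\widehat D}$ is broad. For $a\in\widehat D$, the $D_y$-orbit of $y^a$ lies in $\{y^b:b\in a^D\}$, so it is small. As $D_y$ is broad, this contradicts (O). Hence (C) holds, $\hZ(B)$ is small, and Theorem \ref{dim2}(a) applies to $B/\hZ(B)$.

Let $U\trianglelefteq B$ and $B^{\lin}$ be the preimages of the translation group and of $(B/\hZ(B))^{\lin}$. If $U_p$ were broad, then $U$ would have small orbits throughout $p^B$, contrary to (O). So $U_p$ is small. As $\dim B_p=1$, the group $\lambda(B_p\cap B^{\lin})\leq F^\times$ is broad. It preserves the small group of translations induced by $U_p$, which is therefore trivial. So $B_p\cap B^{\lin}$ induces a non-trivial abelian group of affine maps containing no non-trivial translation. Such a group has a unique fixed point, which its normalizer $B_p$ also fixes.
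\end{proof}

\begin{proposition}\label{line}
Let $K$ have dimension $3$ and act faithfully on a set $\Omega$ of dimension $1$. Assume \textup{(O)}, and that $\dim K_x=2$ and $\dim K_{xy}=1$ for all distinct $x,y\in\Omega$. Then $\Omega$ can be definably identified with $\PG_1(F)$, for a field $F$ of dimension $1$, so that $\PSL_2(F)\leq K\leq\PGaL_2(F)$. The stabilizer of any three distinct points is small.
\end{proposition}

\begin{proof}
If $k\in\hZ(K)$ and $x\in\Omega$, then $x^k$ has a small $K_x$-orbit, so $x^k=x$. Thus $K$ is reduced.

Fix $x$ and put $B=K_x$. Lemma \ref{coord} gives a definable $B$-equivariant map $\pi:\Omega\setminus\{x\}\to F$. Since $B$ is transitive on $F$, this map is onto and has small fibres. For $p,q\neq x$ we have
\begin{equation}\label{fibres}
\pi(p)=\pi(q)\quad\Longleftrightarrow\quad K_{xpq}\text{ is broad}.
\end{equation}
Indeed, if $\pi(p)=\pi(q)$, then $B_p$ and $B_q$ are both wide in the stabilizer of this point of $F$. Conversely, if $B_{pq}$ is broad, it induces an affine map with only one fixed point. For $y=x^g$, write $K_y^{\lin}=(B^{\lin})^g$; this does not depend on the choice of $g$.

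\emph{Step 1: an involution inverts the multipliers.} By Theorem \ref{dim2}(b), the involutions of $K$ form a set of dimension at least $2$. By Lemma \ref{BF}(a) for $B/\hZ(B)$, those in $B$ form a set of dimension at most $1$. So for some $y\neq x$, a broad set of involutions exchanges $x$ and $y$. Choose the origin of $F$ so that $\pi(y)=0$.

The group $T_0=B^{\lin}\cap K_y^{\lin}$ is wide in $K_{xy}$. So a broad set of these involutions lies in a single coset $wT_0$, where $w$ is one of them. Then $w$ normalizes $T_0$ and inverts a broad subset of it. Hence the subgroup
\[T=\{t\in T_0:\lambda(t^w)=\lambda(t)^{-1}\}\]
is broad. By \eqref{fibres}, the set $\Omega^*=\{p\neq x:\pi(p)\neq0\}$ consists of the $p$ for which $K_{xyp}$ is small. So it is $w$-invariant, and its $T$-orbits are broad. Define
\[\kappa:\Omega^*\to F^\times,\qquad\kappa(p)=\pi(p)\,\pi(p^w).\]
An element $t\in T$ multiplies the two factors by $\lambda(t)$ and $\lambda(t)^{-1}$. Thus $\kappa$ is $T$-invariant. Its non-empty fibres are therefore broad, and its image is small.

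\emph{Step 2: $\kappa$ is constant.} Let $u\in B$ induce $a\mapsto a+1$, and put $z=y^u$. Transport $\pi$ to the points $y$ and $z$ by setting $\pi_y(p)=\pi(p^w)$ and $\pi_z(p)=\pi(p^{u^{-1}w})$. If $\pi(p)=a\neq0,1$, then
\begin{equation}\label{change}
\pi_y(p)=\frac{\kappa(p)}{a},\qquad\pi_z(p)=\frac{\kappa(p^{u^{-1}})}{a-1}.
\end{equation}
The group $S=K_y^{\lin}\cap K_z^{\lin}$ has dimension $1$. Each $s\in S$ acts on the coordinates $\pi_y$ and $\pi_z$ by affine maps $f_s$ and $h_s$. The map $f_s$ fixes $\pi_y(z)=\kappa(z)$. By Lemma \ref{coord}, for $s$ outside a small subgroup it fixes no other point of $F$.

Let $c$ be any value of $\kappa$. Remove from $\kappa^{-1}(c)$ the small set of $p$ with $\pi(p)=1$ or $\pi_y(p)=\kappa(z)$. The remaining points have broad $S$-orbits, so they meet only a small set of $S$-orbits. Also $\kappa$ has small image. Hence they include a broad subset $P$ of a single $S$-orbit on which $\kappa(p^{u^{-1}})$ has a constant value $c'$. By \eqref{change}, on $P$ we have
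\[\pi_z=m\circ\pi_y,\qquad\text{where }m(v)=\frac{c'v}{c-v}.\]

For each $p\in P$, the set of $s\in S$ with $p^s\in P$ is broad. So the pairs $(p,s)$ with $p,p^s\in P$ and $f_s\neq\mathrm{id}$ form a set of dimension $2$. Hence some $s$ with $f_s\neq\mathrm{id}$ maps a broad subset of $P$ into $P$. As $\pi_y$ has small fibres, the M\"obius transformations $m\circ f_s$ and $h_s\circ m$ agree at infinitely many points, so they are equal. Since $h_s$ fixes $\infty$, the map $f_s$ fixes the pole $c$ of $m$. Therefore $c=\kappa(z)$.

\emph{Step 3: $\pi$ is injective.} Suppose that $\pi(p)=\pi(q)$ with $p\neq q$. After a translation we may assume $p,q\in\Omega^*$. Step 2 gives $\pi(p^w)=\pi(q^w)$. By \eqref{fibres}, both $K_{xpq}$ and $K_{ypq}$ are broad, hence wide in $K_{pq}$. So $K_{xyp}$ is broad, contradicting $p\in\Omega^*$.

Putting $\pi(x)=\infty$ now identifies $\Omega$ with $\PG_1(F)$. The group $B$ acts by semilinear affine maps, and $w$ acts by $a\mapsto c/a$. Thus $K=B\cup BwB\leq\PGaL_2(F)$. The translations and their conjugates under $w$ generate $\PSL_2(F)$. The last assertion follows from transitivity and \eqref{fibres}.
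\end{proof}

\begin{proof}[Proof of part \textup{(3)} of the Main Theorem]
If $n=3$, then Proposition \ref{line} applies to $(G,X)$ by Lemma \ref{flats}. The subgroup $\PSL_2(F)$ and its action are definable from $F$, and $\dim\PSL_2(F)=3\dim F=3$. It remains to rule out $n\geq4$.

Let $\bar x$ be any independent tuple of length $n-3$, and put $K=G_{\bar x}$. For $y\notin\cl(\bar x)$, let $[y]=\cl(\bar x,y)$. Let $\Omega$ be a non-empty finite union of $K$-orbits of such flats. As $[y]$ is small, $K_y$ is wide in the stabilizer of $[y]$ in $K$. It follows that $\dim\Omega=1$, that one-point and two-point stabilizers have dimensions $2$ and $1$, and that (O) passes from $X$ to $\Omega$. By (O), the kernel of the action is small. Proposition \ref{line} applies to $K$ modulo this kernel. In particular $\Omega$ is a single orbit, so it contains every flat $[y]$. Thus these flats form a projective line, and any three of them have a small stabilizer.

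Now choose an independent tuple $(\bar v,z,x,y)$ of length $n-1$. We claim that
\begin{equation}\label{union}
\cl(\bar v,z,x)=\cl(\bar v,z)\cup\cl(\bar v,x),
\end{equation}
and likewise with $y$ in place of $x$. Suppose that $x'$ belongs to the left side but not the right. Then any two of $z,x,x'$ are independent over $(\bar v,y)$. So they give three distinct points of the projective line attached to $(\bar v,y)$. But $G_{\bar vyzxx'}$ is broad and fixes all three, a contradiction.

Consider the projective line attached to $(\bar v,z)$, with coordinates in which $[x]=\infty$ and $[y]=0$. Let $w\in G_{\bar vz}$ induce $a\mapsto-1/a$, and put $T=G_{\bar vzxy}$, a group of dimension $1$. A wide subgroup of $T$ induces a broad group of maps $a\mapsto\mu a$, and these conjugate $w$ to $a\mapsto-\mu^2/a$. So $w^T$ is broad. On the other hand $(w^2)^T$ lies in the kernel of the action, so it is small.

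By \eqref{union}, $x^w\in\cl(\bar v,y)$ and $y^w\in\cl(\bar v,x)$. Hence $w$ lies in the setwise stabilizer $B$ of the flat $\cl(\bar v,x,y)$. This flat is small, so $G_{\bar vxy}$ is wide in $B$. Thus $\dim B=2$ and $z^B$ is broad. Lemma \ref{coord} gives a field $F'$ in which, with origin $\pi(z)$, the group $B_z$ acts by maps $a\mapsto\lambda a^\sigma$ with small kernel. Both $w$ and $T$ lie in $B_z$.

Let $\sigma$ be the automorphism of $F'$ attached to $w$. Since $w^2$ centralizes a wide subgroup of $T\cap B^{\lin}$, the automorphism $\sigma^2$ fixes a broad set of multipliers $\lambda$. By Lemma \ref{aut}(b), $\sigma=1$. So $w$ commutes with $T\cap B^{\lin}$ modulo a small kernel. Hence $w^T$ is small, a contradiction.
\end{proof}

\begin{remark}
Working in the monster model costs nothing. The hypotheses pass to it from an ultraproduct by compactness. The conclusions pass back, because they assert the existence of definable objects with first-order properties that determine their dimensions. For the group $D$ in part (2), this uses Lemma \ref{aut}(a).
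\end{remark}

\end{document}
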